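# $\Sigma_c(2800)$ and $\Lambda_c(2940)^+$ from $S$-wave $D^{(*)}N$ currents with light-quark annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the light-quark annihilation terms omitted in earlier QCD sum rules for the $S$-wave $D^{(*)}N$ currents. They lift the isospin degeneracy and complete the perturbative term at order $\alpha_s$. We show that the leading-order correlator is a pole-free meson–nucleon product plus terms generated by a compact three-quark current, so it cannot exclude compact states. A mixed sum rule free of this product gives $2.89^{+0.11}_{-0.08}$ GeV for $I(J^P)=1(\frac12^-)$ and $3.01^{+0.17}_{-0.09}$ GeV for $0(\frac32^-)$. The bottom partners are estimated at $6.12^{+0.13}_{-0.08}$ GeV and $6.17^{+0.17}_{-0.10}$ GeV.

---

The isotriplet $\Sigma_c(2800)$ was discovered by Belle [1], and $\Lambda_c(2940)^+$ by BaBar [2]. LHCb favors $J^P=\frac32^-$ for the latter [3]. Its recent $\Lambda_c^+\pi^-$ analysis places $\Sigma_c(2800)^0$ at 2.82 or 2.85 GeV and finds another state near 2.91 GeV, without fixing their spins and parities [4].

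These resonances have been interpreted both as excited three-quark baryons [5] and as $D^{(*)}N$ molecules [6]. Using QCD sum rules [7] with molecular currents, Zhang obtained $3.64\pm0.33$ GeV for $DN$ and $3.73\pm0.35$ GeV for $D^*N$, with bottom partners near 7 GeV [8]. He found no conventional Borel window, inferred that the observed states are not compact, and suggested that local currents may be unable to identify molecules. Xin, Yang and Wang added parity projection and condensates up to dimension 13 [9]. They obtained $2.81^{+0.13}_{-0.16}$ GeV and $2.96^{+0.13}_{-0.14}$ GeV, with identical results for $I=0$ and $I=1$.

Neither calculation lets the antiquark of the meson annihilate a quark of the nucleon. We calculate this contribution and build a sum rule on it. Several ingredients come from earlier work. The objection to two-hadron-reducible terms is due to Kondo, Morimatsu and Nishikawa [10]. Annihilation and mixed three-/five-quark correlators were used for $\Lambda(1405)$ in Ref. [11], and an analogous mixing for $X(3872)$ in Ref. [12]. Three-quark heavy-baryon correlators are well known [13]. To our knowledge, the annihilation terms and mixed sum rules for $D^{(*)}N$ are new.

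We use the currents of Refs. [8,9], with Hermitian Euclidean Dirac matrices:

$$
j_I=\tfrac1{\sqrt2}\big[\eta_p\,(\bar u\psi)+\epsilon\,\eta_n\,(\bar d\psi)\big],\qquad \psi=\Gamma Q,\qquad \epsilon=(-1)^I. \tag{1}
$$

Here $\Gamma=\gamma_5$ for $DN$ and $\Gamma=\gamma_\rho$ for $D^*N$. The Ioffe currents [14] are $\eta_p=\varepsilon_{abc}(u_a^TC\gamma_\mu u_b)\gamma_5\gamma_\mu d_c$ and $\eta_n=-\eta_p(u\leftrightarrow d)$. The light quarks are massless, and $Q$ has mass $m$.

A local contraction $q\bar q\to c\equiv-\langle\bar qq\rangle/12$ replaces one quark of the nucleon by $c\psi$. It turns $j_I$ into $cB_I$, where Fierz rearrangement gives

$$
\begin{aligned}
B_1&=-\sqrt2\,(u^TC\gamma_\mu d)\,\gamma_5\gamma_\mu\psi,\\
B_0&=\sqrt2\,\big[2(u^TCd)\gamma_5\psi-2(u^TC\gamma_5d)\psi-(u^TC\gamma_5\gamma_\mu d)\gamma_\mu\psi\big],
\end{aligned} \tag{2}
$$

with $\varepsilon_{abc}$ understood. We write $\Pi_{55}=\langle j(x)\bar j(0)\rangle$ and $\Pi_{53}=\langle j(x)\bar B(0)\rangle$, and similarly $\Pi_{35}$ and $\Pi_{33}$. The meson and nucleon correlators are $\Pi_D$ and $\Pi_N$.

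Our first result concerns the operator product expansion (OPE) at order $\alpha_s^0$ with vacuum saturation:

$$
\boxed{\;\Pi_{55}=\Pi_D\,\Pi_N+c\,(\Pi_{53}+\Pi_{35})-c^2\,\Pi_{33}.\;} \tag{3}
$$

It holds for every term with any power of $\langle\bar qq\rangle$ and at most one factor chosen from $\langle g\bar q\sigma Gq\rangle$, $\langle g^2G^2\rangle$ and $\langle g^3G^3\rangle$.

To prove it, note that $\bar q(x)$ is contracted either with the quark of the meson at the origin or with a quark of $\eta(x)$. In the first, direct class, the two color-singlet clusters can be linked only by gluon fields. If a single gluonic condensate links them, one cluster contains exactly one color generator, and its color trace vanishes. This class therefore equals $\Pi_D\Pi_N$.

In the second class, a local loop must close at the origin as well. Each loop equals $c+T$, where $T$ is the part that absorbs a gluon into the mixed condensate. (The perturbative massless loop is proportional to $gD_\mu G_{\mu\nu}$, which is of order $\alpha_s$ by the field equation.) The correlators $\Pi_{53}$ and $\Pi_{35}$ have the same three propagating lines with one loop, and $\Pi_{33}$ has them with none. Now

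$$(c+T_x)(c+T_0)=c(c+T_x)+c(c+T_0)-c^2+T_xT_0,$$

and the last term contains two mixed condensates. This proves Eq. (3). The argument does not depend on the Dirac matrices chosen in the currents.

The exact product $\Pi_D(x)\Pi_N(x)$ has no pole. Insert a spectral representation for each factor. Every pair of masses then contributes a two-body phase-space density, and a superposition of such densities contains no $\delta$ function. The same product would arise if the meson and nucleon belonged to two decoupled copies of QCD. Thus, to the accuracy of Eq. (3), the current $j-cB$ has the correlator of a noninteracting pair.

We now calculate the remaining terms. Put $x=rn$ with $n^2=1$, $\hat n=n_\mu\gamma_\mu$ and $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. A superscript $\perp$ denotes projection orthogonal to $n$. The propagators are

$$
S_q=\ell\hat n+c,\qquad S_Q=a\hat n+b,\qquad
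\ell=\frac1{2\pi^2r^3},\quad a=\frac r2D_{-1},\quad b=mD_0,
$$

$$
D_p=\frac1{16\pi^2}\int_0^\infty dt\;t^{p-2}e^{-m^2t-r^2/4t}. \tag{4}
$$

The $\psi$ line is $X=-\Gamma S_Q\Gamma$, meaning $-\gamma_\rho S_Q\gamma_\tau$ for $D^*N$.

Write Eq. (2) as $\sqrt2\sum_k(u^TC\Gamma_kd)\Gamma_k'\psi$. Its correlator is

$$K_I[X]=12\sum_{k,l}{\rm Tr}\big[\Gamma_kS_q\bar\Gamma_l(\ell\hat n-c)\big]\,\Gamma_k'X\bar\Gamma_l',$$

where $\bar\gamma_5=-\gamma_5$ and the bar leaves $1$, $\gamma_\mu$ and $\gamma_5\gamma_\mu$ unchanged. With $\tilde X=-\gamma_5X\gamma_5$ and $V[X]=2\hat nX\hat n-\gamma_\mu X\gamma_\mu$, the traces give

$$
\begin{aligned}
K_1[X]&=48\big(\ell^2V[\tilde X]-c^2\gamma_\mu\tilde X\gamma_\mu\big),\\
K_0[X]&=48\big(\ell^2V[X]+c^2\gamma_\mu X\gamma_\mu\big)
+192\big[(\ell^2+c^2)X+(\ell^2-c^2)\tilde X+\ell c\{\hat n,X\}\big].
\end{aligned} \tag{5}
$$

These satisfy the flavor-$SU(3)$ relation $K_0[S_q]=3K_1[S_q]=3\Pi_N$.

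The spin-$\frac32$ projector removes terms beginning with $\gamma_\rho$ or ending with $\gamma_\tau$. We denote equality modulo such terms by $\simeq$, and abbreviate $\delta=\delta_{\rho\tau}$ and $nn=n_\rho n_\tau$. For example, $X\simeq0$ and $\gamma_\mu X\gamma_\nu\simeq-4\delta_{\mu\rho}\delta_{\nu\tau}S_Q$.

For gluonic terms we use the standard fixed-point-gauge expressions [15]. Let $F_{\mu\nu}$ be the commutator of covariant derivatives, $G=\langle g^2G^2\rangle$, and $\langle g\bar q\sigma Gq\rangle=m_0^2\langle\bar qq\rangle$. Then

$$
\begin{gathered}
\delta S_q=\tfrac{r^2}8\,\ell\hat n\gamma^\perp_{\mu\nu}F_{\mu\nu},\qquad
\delta S_Q=U_{\mu\nu}F_{\mu\nu},\qquad
U_{\mu\nu}=\tfrac r4D_0\hat n\gamma^\perp_{\mu\nu}+\tfrac m2D_1\gamma_{\mu\nu},\\
\langle q\bar q\,F^A_{\mu\nu}\rangle=-\tfrac{cm_0^2}{16}\,t^A\gamma_{\mu\nu},\qquad
\langle F^A_{\mu\nu}F^B_{\alpha\beta}\rangle=-\tfrac G{96}\delta^{AB}(\delta_{\mu\alpha}\delta_{\nu\beta}-\delta_{\mu\beta}\delta_{\nu\alpha}),\\
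S_G=\tfrac{Gm}{72}\big(3D_2-m^2D_3-\tfrac12mrD_2\hat n\big),
\end{gathered} \tag{6}
$$

where $S_G$ is the two-gluon term of the heavy line. The color factor is $\frac43$ for two generators on the $\psi$ line and $-\frac23$ for generators on different lines. We denote the dimension-$d$ term of $\Pi_{53}$ by $\Pi^{(d)}$.

At dimension 5, the loop absorbs a gluon from a light line or from $Q$. The light lines replace $\Gamma_k$ by $[\Gamma_k,\gamma^\perp_{\alpha\beta}]$. Only transverse vector diquarks survive, and for them

$$[\gamma_\mu,\gamma^\perp_{\alpha\beta}]\otimes\gamma_\mu\gamma^\perp_{\alpha\beta}=8\gamma^\perp_\mu\otimes\gamma^\perp_\mu .$$

Define $K_0^\perp[X]=-48\ell^2\gamma^\perp_\mu X\gamma^\perp_\mu$ and $K_1^\perp[X]=K_0^\perp[\tilde X]$. With the kernels taken at $c=0$,

$$
\Pi^{(5)}=cm_0^2\Big(\frac{r^2}{24}K_I^\perp[X]+K_I[Z]\Big),\qquad Z=\tfrac1{12}\gamma_{\mu\nu}\Gamma U_{\mu\nu}\Gamma. \tag{7}
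$$

Explicitly, $Z=\frac18rD_0\hat n-\frac12mD_1$ for $DN$, and $Z=\frac1{24}rD_0(\gamma_\rho\hat n-4n_\rho)\gamma_\tau$ for $D^*N$.

Dimensions 3, 6 and 9 are read off from $cK_I[X]$. Setting $w=3-2I$, we find for $DN$

$$
\begin{aligned}
\Pi^{(3)}&=96c\ell^2(2wa\hat n+\epsilon b),\\
\Pi^{(5)}&=6cm_0^2\ell^2\big[r^2(a\hat n+\epsilon b)+4wrD_0\hat n+8\epsilon mD_1\big],\\
\Pi^{(6)}&=384\,\delta_{I0}\,c^2\ell\,(a-b\hat n),
\end{aligned} \tag{8}
$$

and for $D^*N$

$$
\begin{aligned}
\Pi^{(3)}&\simeq192c\ell^2(\delta-2nn)(a\hat n+\epsilon b),\\
\Pi^{(5)}&\simeq8cm_0^2\ell^2\big[r^2(\delta-nn)(a\hat n+\epsilon b)-rD_0(\delta+2nn)\hat n\big],\\
\Pi^{(6)}&\simeq0 .
\end{aligned} \tag{9}
$$

The two leading terms do not require vacuum saturation.

By Eq. (3), the annihilation part of $\Pi_{55}$ through dimension 9 is

$$
\Pi_{\rm ann}=c\,\big(\Pi^{(3)}+2\Pi^{(5)}+\Pi^{(6)}\big). \tag{10}
$$

For $DN$, the direct $\langle\bar qq\rangle^2$ term of the $\hat n$ structure is $1152c^2\ell^2a$. The corresponding coefficient in Refs. [8,9] must therefore be multiplied by $\frac32$ for $I=0$ and by $\frac76$ for $I=1$.

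In the heavy-quark limit $a=b$, and negative parity corresponds to $\hat n=1$. The leading annihilation terms for $I=0$ and $I=1$ are then in the ratio $7:1$ for $DN$. For spin-$\frac32$ $D^*N$, only the isoscalar term survives.

The degeneracy also fails in perturbation theory. At order $\alpha_s$ a gluon cannot connect the two singlet clusters, so the direct class is the product of the known nucleon and meson correlators [16,17]. Each local massless loop needs at least one gluon. The only additional diagram therefore joins the two loops by a gluon.

This diagram selects the Fierz component $q\bar q\to-\frac12\gamma_\mu t^AJ^A_\mu$, with $J_\mu^A=\bar q\gamma_\mu t^Aq$. We subtract each resulting loop in the $\overline{\rm MS}$ scheme, which gives $P=(\frac53-\ln\frac{k^2}{\mu^2})/24\pi^2$. The joined loops contribute $\delta^{AB}(\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2)\Phi$, where the Fourier transform of $-g^2P^2$ is

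$$\Phi=-\frac{\alpha_s}{3\pi}\,\frac{L+2/3}{24\pi^4r^4},\qquad L=\ln\frac{\mu^2r^2e^{2\gamma_E}}4 .$$

Differentiating, and including the factor $\frac14\cdot\frac43$, gives $K_I[Y]$ at $c=0$ with

$$Y=-\frac{2\alpha_s}{9\pi}\ell^2\Big[(L-\tfrac12)V[X]+\tfrac23\hat nX\hat n\Big].$$

The perturbative annihilation term is thus

$$
-\frac{64\alpha_s}{3\pi}\ell^4\times
\begin{cases}
8w(L-\frac13)\,a\hat n-\epsilon(2L-\frac53)\,b, & DN,\\[3pt]
\big[8w(L-\frac13)(\delta-2nn)-\frac83\delta_{I0}(\delta+2nn)\big]a\hat n+\frac43\epsilon b\,\delta, & D^*N.
\end{cases} \tag{11}
$$

Its isospin-dependent logarithm is independent of the subtraction scheme.

For the mass sum rule we use $\Pi_{53}$, which contains the molecular current but no noninteracting product. We treat the two channels of Ref. [8], labeled $\Sigma$ ($DN$, $I=1$) and $\Lambda$ ($D^*N$, $I=0$). We work at order $\alpha_s^0$ through dimension 9, keeping operators with at most two field strengths.

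At dimension 7, the two gluons come from both light lines, from a light line and $Q$, or from $Q$ alone. With the kernels again at $c=0$, these contributions are

$$
\Pi^{(7)}=c\Big\{\frac{Gr^4}{2304}(3K_I-4K_I^\perp)[X]+H_I+K_I[-\Gamma S_G\Gamma]\Big\}. \tag{12}
$$

Here $H_0=\frac13G\ell^2r^2\gamma^\perp_\alpha\Gamma U_{\alpha\beta}\Gamma\gamma^\perp_\beta$ and $H_1=\tilde H_0$, so that

$$
H_\Sigma=G\ell^2r^2\big(\tfrac r2D_0\hat n-mD_1\big),\qquad
H_\Lambda\simeq-\tfrac13G\ell^2r^2\big[rD_0\hat n\,\delta+2mD_1(\delta-2nn)\big].
$$

At dimension 8, one light line flips chirality, which gives zero for $\Sigma$. For $\Lambda$, the spin projection leaves only terms in which the loop absorbs the gluon:

$$
\begin{aligned}
\Pi^{(8)}_\Lambda&\simeq c^2m_0^2\ell\big(192Z\hat n+r^2\gamma_5\gamma^\perp_{\alpha\beta}X\gamma^\perp_{\alpha\beta}\hat n\gamma_5\big)\\
&\simeq-8c^2m_0^2\ell\big\{8rD_0\,nn+r^2[a(\delta-2nn)+b\hat n\,\delta]\big\}.
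\end{aligned} \tag{13}
$$

Finally, $\Pi^{(9)}_\Sigma=96c^3(a\hat n-2b)$ and $\Pi^{(9)}_\Lambda\simeq-192c^3S_Q\,\delta$.

To obtain spectral densities, write

$$\Pi=\int ds\,(\rho_2-\rho_1\gamma\cdot\partial)\,D_0\big|_{m^2=s}.$$

Combining Eq. (4) with the proper-time representation of $r^{-2k}$ shows that $r^{-2k}D_p$ has

$$
\rho_2=\frac1{4^k\Gamma(k)\Gamma(k-p)}\int_0^1d\alpha\;\alpha^{-p}(1-\alpha)^{k-1}\Big(s-\frac{m^2}\alpha\Big)_+^{k-p-1}. \tag{14}
$$

Singular cases are defined by analytic continuation in $k$. Multiplying the function by $r\hat n$ gives $\rho_1=2\,d\rho_2/ds$. In the coefficient of $\delta_{\rho\tau}$, a factor $nn$ becomes $(1-\alpha)/2k$ under the integral.

We project onto negative parity as in Ref. [9] and normalize by

$$\sqrt s\,\rho_1+\rho_2=\frac c{64\pi^4}\sum_d\rho^{(d)}.$$

Let $W=\sqrt s$, $y=m/W$, $z=y^2$, and

$$
\begin{aligned}
f_1&=1-8z+8z^3-z^4-12z^2\ln z,\\
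f_2&=1+9z-9z^2-z^3+6z(1+z)\ln z,\\
f_3&=1-z^2+2z\ln z .
\end{aligned}
$$

The nonzero densities are

$$
\begin{aligned}
\rho_\Sigma^{(3)}&=W^5(f_1-2yf_2),\\
\rho_\Sigma^{(5)}&=3m_0^2W^3\big\{f_3+2y[2-2z+(1+z)\ln z]\big\},\\
\rho_\Sigma^{(7)}&=\tfrac16GW(1-z)(1-z+5y-2/y),\\
\rho_\Sigma^{(9)}&=-\tfrac{128}3\pi^4m\langle\bar qq\rangle^2\,\delta(s-m^2),
\end{aligned} \tag{15}
$$

$$
\begin{aligned}
\rho_\Lambda^{(3)}&=\tfrac1{15}W^5\big[5(2+y)f_1+40yf_2+2(1-z)^5\big],\\
\rho_\Lambda^{(5)}&=\tfrac19m_0^2W^3\big[(1-z)^3(15+z+3y)+3(9y-4)f_3\big],\\
\rho_\Lambda^{(7)}&=\tfrac1{18}GW\big[-14+18z-4z^3+y(8/z-9+12z-11z^2+24\ln z)\big],\\
\rho_\Lambda^{(8)}&=\tfrac{32}3\pi^2m_0^2\langle\bar qq\rangle(1-z+z^2+yz),\\
\rho_\Lambda^{(9)}&=4\rho_\Sigma^{(9)} .
\end{aligned} \tag{16}
$$

We now make the usual duality assumption: one pole of mass $M_H$ lies below a continuum threshold $s_0$. Let its couplings to $j$ and $B$ be $\lambda_5$ and $\lambda_3$. With Borel parameter $M^2$, define

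$$N_k^{(d)}=\int_{m^2}^{s_0}ds\;s^k\rho^{(d)}e^{-s/M^2},\qquad N_k=\sum_dN_k^{(d)},$$

counting the endpoint $\delta$ function in full. In both channels $c\Pi_{33}=\Pi^{(3)}+\Pi^{(7)}+\Pi^{(9)}$ to this order. Hence

$$
M_H^2=\frac{N_1}{N_0},\qquad
\lambda_5\lambda_3=\frac{cN_0\,e^{M_H^2/M^2}}{128\pi^4M_H},\qquad
\frac{\lambda_5}{\lambda_3}=\frac{cN_0}{N_0^{(3)}+N_0^{(7)}+N_0^{(9)}} . \tag{17}
$$

For the numerical estimates we keep the inputs of Ref. [8]: $m_c=1.23\pm0.05$ GeV, $m_b=4.24\pm0.06$ GeV, $\langle\bar qq\rangle=-(0.23\pm0.03)^3\ {\rm GeV}^3$, $m_0^2=0.8\pm0.1\ {\rm GeV}^2$ and $G=0.88\ {\rm GeV}^4$. We place $\sqrt{s_0}$ about 0.5 GeV above the meson–nucleon threshold and choose $M^2$ so that the pole supplies roughly half of the total or more. The integrals were evaluated by hand quadrature. All entries below are in GeV units.

| | $DN$, $1(\frac12^-)$ | $D^*N$, $0(\frac32^-)$ | $\bar BN$, $1(\frac12^-)$ | $\bar B^*N$, $0(\frac32^-)$ |
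|---|---|---|---|---|
| $\sqrt{s_0}$ | 3.30 | 3.45 | 6.70 | 6.75 |
| $M^2$ | 2.5 | 2.5 | 5.5 | 5.5 |
| $N_0^{(3)},\ N_1^{(3)}$ | 6.04, 48.4 | 19.51, 163.0 | 1.558, 57.1 | 5.65, 208.1 |
| $N_0^{(5)},\ N_1^{(5)}$ | 0.28, 2.2 | 5.90, 40.6 | 0.008, 0.3 | 1.51, 49.7 |
| $N_0^{(7)},\ N_1^{(7)}$ | 0.00, −0.6 | −1.25, −6.2 | 0.062, 1.6 | −0.18, −5.2 |
| $N_0^{(8)},\ N_1^{(8)}$ | 0, 0 | −1.64, −5.7 | 0, 0 | −0.34, −7.6 |
| $N_0^{(9)},\ N_1^{(9)}$ | −0.41, −0.6 | −1.65, −2.5 | −0.099, −1.8 | −0.40, −7.1 |
| Pole fraction | 47% | 61% | 57% | 63% |
| $M_H$ | $2.89^{+0.11}_{-0.08}$ | $3.01^{+0.17}_{-0.09}$ | $6.12^{+0.13}_{-0.08}$ | $6.17^{+0.17}_{-0.10}$ |
| $10^4\lambda_5$ (central) | 0.7 | 1.6 | 1.4 | 3.2 |

The errors combine in quadrature the input errors and the variations $\pm0.1$ GeV in $\sqrt{s_0}$ and $\pm0.5\ {\rm GeV}^2$ in $M^2$. The largest correction to $N_0^{(3)}$ is about 30%, and each term of dimension 7 or more is below 9%. For $DN$, the pole fraction rises to 63% at $M^2=2\ {\rm GeV}^2$ while the mass stays at 2.89 GeV. OPE convergence and pole dominance can therefore be met together in all four channels.

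The charmed masses are about 0.7 GeV below those of Ref. [8] and are compatible with the observed states. The accuracy does not distinguish $\Sigma_c(2800)$ from its neighbor near 2.91 GeV.

We also evaluate Eq. (10) at the central parameters of Ref. [9]. For $DN$ ($D^*N$), their running formulas and windows give, in GeV units, $m_c=1.12\,(1.10)$, $-\langle\bar qq\rangle=0.0171\,(0.0175)$, $m_0^2=0.67\,(0.66)$, $M^2=2.1\,(2.3)$ and $\sqrt{s_0}=3.45\,(3.60)$. Their residues are $7.98\,(8.87)\times10^{-4}\ {\rm GeV}^6$.

Relative to their pole term, annihilation through dimension 9 adds about 23% for $I=0$ and 2% for $I=1$ in the $DN$ channel. For $D^*N$ it adds about 10% and less than 1%. The isospin dependence is sizable, but most of the strength assigned to a pole there comes from the pole-free product.

Equation (3) and the OPE coefficients do not rely on duality, whereas the masses and residues do. Requiring $\sqrt{s_0}-M_H=0.5$ GeV instead would move the masses by up to about 0.1 GeV. A single pole may also represent several states, including $\Lambda_c(2625)$ in the isoscalar channel. Radiative corrections to $\Pi_{53}$, including the subtraction of the mixing of $j$ with $m^3B$, are not contained in the errors.

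To summarize, light-quark annihilation lifts the isospin degeneracy of the $D^{(*)}N$ sum rules, both at dimension 6 and in the perturbative term at order $\alpha_s$. The mixed sum rule has a conventional Borel window and removes the mass discrepancy of Ref. [8]. It lowers the estimates for the bottom partners to $6.12^{+0.13}_{-0.08}$ GeV and $6.17^{+0.17}_{-0.10}$ GeV.

Equation (3) makes precise the limitation of local currents suggested in Ref. [8], and it removes the basis for excluding compact states. The terms it covers are accounted for by a noninteracting pair together with states coupled to a three-quark current. They neither require nor exclude a molecular component in $\Sigma_c(2800)$ or $\Lambda_c(2940)^+$.

---

[1] R. Mizuk *et al.* (Belle), Phys. Rev. Lett. **94**, 122002 (2005).

[2] B. Aubert *et al.* (BaBar), Phys. Rev. Lett. **98**, 012001 (2007).

[3] R. Aaij *et al.* (LHCb), JHEP **05**, 030 (2017).

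[4] R. Aaij *et al.* (LHCb), arXiv:2607.10595.

[5] S. Capstick and N. Isgur, Phys. Rev. D **34**, 2809 (1986); D. Ebert, R. N. Faustov and V. O. Galkin, Phys. Lett. B **659**, 612 (2008).

[6] X.-G. He, X.-Q. Li, X. Liu and X.-Q. Zeng, Eur. Phys. J. C **51**, 883 (2007); Y. Dong, A. Faessler, T. Gutsche and V. E. Lyubovitskij, Phys. Rev. D **81**, 074011 (2010); P. G. Ortega, D. R. Entem and F. Fernández, Phys. Lett. B **718**, 1381 (2013).

[7] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B **147**, 385 (1979).

[8] J.-R. Zhang, arXiv:1212.5325; arXiv:1405.0919.

[9] Q. Xin, X.-S. Yang and Z.-G. Wang, arXiv:2307.08926.

[10] Y. Kondo, O. Morimatsu and T. Nishikawa, arXiv:hep-ph/0404285. For tetraquarks, see W. Lucha, D. Melikhov and H. Sazdjian, Phys. Rev. D **100**, 014010 (2019).

[11] T. Nakamura *et al.*, arXiv:0805.1816.

[12] R. D. Matheus, F. S. Navarra, M. Nielsen and C. M. Zanetti, Phys. Rev. D **80**, 056002 (2009).

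[13] E. Bagan, M. Chabab, H. G. Dosch and S. Narison, Phys. Lett. B **278**, 367 (1992); Z.-G. Wang, Eur. Phys. J. A **47**, 81 (2011).

[14] B. L. Ioffe, Nucl. Phys. B **188**, 317 (1981).

[15] L. J. Reinders, H. Rubinstein and S. Yazaki, Phys. Rep. **127**, 1 (1985).

[16] S. Groote, J. G. Körner and A. A. Pivovarov, arXiv:0805.3590. For radiative corrections to light pentaquarks, see their arXiv:hep-ph/0603220.

[17] P. Gelhausen, A. Khodjamirian, A. A. Pivovarov and D. Rosenthal, arXiv:1305.5432, Appendix A.
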